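\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Fourth bounded cohomology of sphere diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the group $\Diff_0^r(\Sp^2)$ of $C^r$-diffeomorphisms of the $2$-sphere isotopic to the identity, for $0\leq r\leq\infty$. We prove that its fourth bounded cohomology with real coefficients vanishes. This was the first unknown degree. The reason is that, on a sphere with four punctures, the bounded classes of degree two obtained by filling in one puncture satisfy no linear relation. As a consequence, the same vanishing holds for the homeomorphism group of the $3$-ball.
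\end{abstract}

\section{Introduction}

Given a manifold $M$ and $0\leq r\leq\infty$, we write $\Diff_0^r(M)$ for the group of $C^r$-diffeomorphisms of $M$ isotopic to the identity. The value $r=0$ stands for homeomorphisms. All groups are discrete and all cohomology has real coefficients. We are interested in the bounded cohomology $H_b^*$ of these groups.

In degree two, this is essentially the study of quasi-morphisms. Burago, Ivanov and Polterovich \cite{BIP} bounded the commutator length for spheres, which therefore carry no non-trivial homogeneous quasi-morphism. Militon \cite{Mil} showed that, for $r\neq 2,3$, the closed annulus carries exactly one up to scale. It is the \emph{torsion number}, the difference of the translation numbers along the two boundary circles. Neither translation number is defined on its own: the torsion number expresses a linear relation between the Euler classes of the two circles. On closed orientable surfaces of positive genus, Bowden, Hensel and Webb \cite{BHW} found an infinite-dimensional space of quasi-morphisms. See B\"oke \cite{Bok} for non-orientable surfaces.

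Less is known in higher degrees. Monod and Nariman \cite{MN} computed the bounded cohomology for the circle and for homeomorphisms of the closed disc. For $\Sp^2$, they proved that it vanishes in degrees two and three. Fournier-Facio, Monod and Nariman \cite{FMN} proved vanishing in all positive degrees for $\R^n$ and raised the same question for spheres. Zhou \cite{Zho} answered it for $\Sp^n$ when $n\geq 4$ and $r\geq 1$. To our knowledge, no bounded cohomology group of $\Diff_0^r(\Sp^2)$ has been determined beyond degree three. Degree four is that of the first Pontryagin class. For homeomorphisms this class is unbounded \cite{FMN}, but this says nothing about bounded classes which vanish in ordinary cohomology. We settle this degree.

\begin{theorem}\label{main}
For every $0\leq r\leq\infty$, we have $H^4_b(\Diff_0^r(\Sp^2))=0$.
\end{theorem}

By duality, the $\ell^1$-seminorm vanishes on $H_4(\Diff_0^r(\Sp^2);\R)$. The homeomorphisms of the closed $3$-ball which fix the boundary form a boundedly acyclic group \cite{FMN}, and restriction to the boundary is onto. So the group of orientation-preserving homeomorphisms of the ball also has trivial fourth bounded cohomology.

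Fix $r$ and put $G=\Diff_0^r(\Sp^2)$. For a finite subset $P$ of $\Sp^2$, let $G_P$ be the group of elements of $G$ which are the identity near $P$. When $P$ has one or two points, $G_P$ is boundedly acyclic. The displacement arguments which prove this break down for three points, because an essential pair of pants cannot be displaced. In fact, a class in $H^4_b(G)$ amounts to a linear relation, as the torsion number does. This time the relation is between bounded classes attached to the four triples of a set of four points. We show that there is no such relation.

\begin{theorem}\label{indep}
Let $Q$ be a set of four points of $\Sp^2$. The sum of the restriction maps
$$\bigoplus_{T\subset Q,\ |T|=3}H^2_b(G_T)\longrightarrow H^2_b(G_Q)$$
is injective.
\end{theorem}

\underline{Remark}: we do not decide whether $G$ is boundedly acyclic. Degrees five and higher remain open.

\medskip

The plan resembles Militon's treatment of the annulus: split a diffeomorphism into pieces supported in two overlapping regions, and dispose of each piece by repeating it in infinitely many smaller regions, as Anderson did \cite{And}. Here the repetition cannot produce an identity in the group, so we replace it by a random nested repetition and an average. The bound on a cocycle then has to be shared between all the levels of the nest, and most levels contribute almost nothing. Averaging over commuting copies has been used for vanishing theorems by Kotschick \cite{Kot} and Monod \cite{Mon}. The reduction of Theorem \ref{main} to stabilizers of germs is the method of \cite{MN}.

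In the next section, we state a proposition which provides approximate primitives of cocycles, and we deduce both theorems from it. The third section contains the proof of this proposition. The last section treats more punctures and explains where the argument stops. The spectral sequence that we need is described in the appendix.

\section{Bounded classes on $G_P$}

Recall that a \emph{cocycle} on a group $\Gamma$ is a map $b:\Gamma\times\Gamma\to\R$ such that
$$b(g,h)+b(gh,l)=b(g,hl)+b(h,l).$$
The space $H^2_b(\Gamma)$ is the quotient of the space of bounded cocycles by the coboundaries $\delta\lambda(g,h)=\lambda(g)+\lambda(h)-\lambda(gh)$ of bounded functions $\lambda$.

\begin{definition}
A cocycle $b$ is homogeneous if $b(g^m,g^n)=0$ for all $g$ in $\Gamma$ and all integers $m$ and $n$.
\end{definition}

\begin{lemma}[Bouarich \cite{Bou}]\label{homog}
Each class in $H^2_b(\Gamma)$ contains exactly one bounded homogeneous cocycle.
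\end{lemma}

By uniqueness, this cocycle depends linearly on the class and is compatible with pullbacks. It is invariant under conjugation, because inner automorphisms act trivially on $H^2_b$. It is identically zero on any subgroup on which the class vanishes. In particular, $b(g,h)=0$ whenever $g$ and $h$ commute, since abelian groups are boundedly acyclic.

Let $G_P^0$ be the group of elements of $G_P$ which are isotopic to the identity through an isotopy with compact support in $\Sp^2-P$. We will use three known facts.
\begin{itemize}
\item[(F1)] The groups of compactly supported $C^r$-diffeomorphisms of the plane and of the open annulus are boundedly acyclic, that is, their bounded cohomology is zero in all positive degrees \cite{MN}.
\item[(F2)] Given an open cover of $\Sp^2-P$, every element of $G_P^0$ is a product of elements of $G_P^0$ each of which is supported in a member of the cover (\cite{EK} for $r=0$, \cite{PS} for $r\geq 1$).
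\item[(F3)] If $T$ has three points, then $G_T/G_T^0$ is the free abelian group generated by the three twists around these points. As this quotient is amenable, the restriction $H^2_b(G_T)\to H^2_b(G_T^0)$ is injective (see \cite{Fri}).
\end{itemize}

Now write $Q=\{x,y,z,w\}$. Choose smooth open discs $Y$ and $Y'$, with disjoint closures, such that $Y\cap Q=\{x,y\}$ and $Y'\cap Q=\{z,w\}$. Set
$$A=\{f\in G_Q,\ f=Id \text{ on } Y\},\qquad B=\{f\in G_Q,\ f=Id\text{ on }Y'\}.$$
We index the four triples in $Q$ by a point $t$ of $Q$:
$$T_t=\{x,y,t\}\ \text{ for } t\in\{z,w\},\qquad T_t=\{z,w,t\}\ \text{ for } t\in\{x,y\}.$$
For each $t$, let $b_t$ be a bounded homogeneous cocycle on $G_{T_t}$, and let $D$ be a common bound for the $|b_t|$. For a \emph{word} $(g_1,\dots,g_m)$, that is, a finite sequence of elements of $G_{T_t}$, put
$$\varphi_t(g_1,\dots,g_m)=\sum_{j=2}^m b_t(g_1\cdots g_{j-1},g_j).$$
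Given an integer $k\geq1$ and a finitely supported probability measure $\nu$ on $G_Q$, define a function on $G_Q$ by
\begin{equation}\label{lambda}
\lambda_t^{\nu,k}(g)=\frac1k\,\E\,\varphi_t(g,u_1,g,u_2,\dots,g,u_k),
\end{equation}
where the $u_i$ are independent with law $\nu$. Then $|\lambda_t^{\nu,k}|\leq 2D$. Observe that $\lambda_t^{\nu,k}$ is given by the same linear expression in $b_t|_{G_Q}$ for the four values of $t$.

\begin{proposition}\label{prim}
Let $F$ be a finite subset of $G_Q$ and let $\eta>0$. There exist $\nu$ and $k$ such that
$$\left|b_t(g,f)+\lambda_t^{\nu,k}(gf)-\lambda_t^{\nu,k}(g)\right|\leq\eta$$
for every $g$ in $F$, in each of the following two cases:
\begin{enumerate}
\item $t\in\{z,w\}$ and $f\in F\cap A$;
\item $t\in\{x,y\}$ and $f\in F\cap B$.
\end{enumerate}
\end{proposition}

What matters is that one measure $\nu$ serves for the four cocycles. We postpone the proof to the next section and first derive the two theorems.

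\medskip

\begin{proof}[Proof of Theorem \ref{indep}]
Take four classes whose restrictions to $G_Q$ have sum zero, and let the $b_t$ be their homogeneous cocycles. By Lemma \ref{homog}, $\sum_t b_t=0$ on $G_Q$. Hence $\sum_t\lambda_t^{\nu,k}=0$ for all $\nu$ and $k$. On $G_Q$, put
$$c=b_z+b_w=-b_x-b_y,\qquad \lambda^{\nu,k}=\lambda_z^{\nu,k}+\lambda_w^{\nu,k}=-\lambda_x^{\nu,k}-\lambda_y^{\nu,k}.$$
Apply Proposition \ref{prim}, using the first expressions when $f\in A$ and the second ones when $f\in B$. We get
$$\left|c(g,f)+\lambda^{\nu,k}(gf)-\lambda^{\nu,k}(g)\right|\leq2\eta$$
for $g\in F$ and $f\in F\cap(A\cup B)$. As $F$ and $\eta$ are arbitrary and $[-4D,4D]^{G_Q}$ is compact, there is a bounded function $\lambda$ on $G_Q$ such that
$$\forall g\in G_Q,\ \forall f\in A\cup B,\quad c(g,f)=\lambda(g)-\lambda(gf).$$
Subtract a constant so that $\lambda(Id)=0$. Taking $g=Id$ shows that $\lambda$ vanishes on $A\cup B$. So the cocycle $c'=c-\delta\lambda$ satisfies $c'(\cdot,f)=0$ for every $f$ in $A\cup B$. The identity
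$$c'(g,hf)=c'(g,h)+c'(gh,f)-c'(h,f)$$
gives, by induction, $c'(\cdot,h)=0$ for every product $h$ of elements of $A\cup B$. The complements of $\overline Y$ and of $\overline{Y'}$ cover the sphere, so by (F2) every element of $G_Q^0$ is such a product. Therefore the class of $c$ vanishes on $G_Q^0$, and
\begin{equation}\label{two}
b_z+b_w=0\quad\text{on }G_Q^0.
\end{equation}

Choose a smooth closed disc $\Delta$ which contains $x$ and $w$ in its interior and misses $y$ and $z$. Let $K$ be the group of elements isotopic to the identity with compact support in $\Sp^2-(\Delta\cup\{y,z\})$. It lies in $G_Q^0$. It also lies in the group of compactly supported diffeomorphisms of the open annulus $\Sp^2-(\Delta\cup\{y\})$, which is a subgroup of $G_{T_w}$. By (F1), $b_w=0$ on $K$. By (\ref{two}), $b_z=0$ on $K$.

Any two elements of $G_{T_z}^0$ can be conjugated simultaneously into $K$ by an element of $G_{T_z}$. Indeed, their isotopies fix a neighbourhood of $x$, and it suffices to expand this neighbourhood until it contains $\Delta$, by a diffeomorphism which is the identity near $x$, $y$ and $z$. So $b_z=0$ on $G^0_{T_z}$, and the class of $b_z$ is zero by (F3). The statement of the theorem is symmetric in the four points, so the other three classes are zero as well.
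\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{spectral} in the appendix, $H^4_b(G)$ is isomorphic to the kernel of a map $d_1:H^2_b(G_T)\to H^2_b(G_Q)$, where $|T|=3$ and $|Q|=4$. This map transports a class by conjugation to each of the four triples of $Q$, and takes the alternating sum of the restrictions. By Theorem \ref{indep}, $d_1$ is injective.
\end{proof}

\section{Estimation of the error term}

We now prove Proposition \ref{prim}. We may assume that $F$ contains the identity. We fix $k$ and build a sequence of measures $\nu_0,\nu_1,\dots$ on $G_Q$. Each of them encodes the inequalities that we would like the previous one to satisfy. We then show that, when $k$ is large, one of these measures satisfies all the inequalities.

\subsection{Calculus of words}

Let $b$ be one of the $b_t$ and $\varphi$ the corresponding function on words. The cocycle identity gives the following rule.
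\begin{itemize}
\item[(W1)] Replacing two consecutive letters $g,h$ by the single letter $gh$ subtracts $b(g,h)$ from $\varphi$. In particular, two consecutive letters which commute can be merged or exchanged without changing $\varphi$.
\end{itemize}
By merging subwords into single letters, we deduce two more rules.
\begin{itemize}
\item[(W2)] Inserting a letter $f$ between a prefix with product $g$ and a suffix with product $h$ adds to $\varphi$ the quantity
$$b(g,f)+b(gf,h)-b(g,h).$$
It depends only on $g$, $f$ and $h$, and its absolute value is at most $3D$.
\item[(W3)] Adding one letter at each end of a word changes $\varphi$ by at most $2D$.
\end{itemize}

\subsection{Copies of $G_Q$ inside the two discs}

Let $H$ (respectively $H'$) be the group of elements of $G_Q$ with compact support in $Y$ (respectively $Y'$). The group $H$ commutes with $A$ and with $H'$, and the group $H'$ commutes with $B$.

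For $t\in\{z,w\}$, choose a smooth orientation-preserving diffeomorphism
$$e_t:\Sp^2-\{t\}\to Y$$
which is the identity near $x$ and $y$. An element $g$ of $G_Q$ has compact support in $\Sp^2-\{t\}$. So $e_tge_t^{-1}$ extends by the identity to an element $j_t(g)$ of $H$, and $j_t:G_Q\to H$ is a homomorphism. For $t\in\{x,y\}$, we define $j_t:G_Q\to H'$ in the same way, with $Y'$ in place of $Y$.

\begin{lemma}\label{copy}
Let $s,t\in\{z,w\}$. Then $b_t(j_t(g),j_t(h))=b_t(g,h)$ for $g,h$ in $G_Q$, and $b_t(j_s(g),j_s(h))=b_t(g,h)$ for $g,h$ in $H$. The same holds for $s,t\in\{x,y\}$, with $H'$ in place of $H$.
\end{lemma}

\begin{proof}
Write $e=e_t$ in the first case and $e=e_s$ in the second. The elements $g$ and $h$ are supported in a smooth closed disc $\Delta\subset\Sp^2-\{t\}$ which contains $x$ and $y$ in its interior and on which $e$ is defined. In the second case, we take $\Delta$ inside $Y$. Since $e(\Delta)\subset\Sp^2-\{t\}$, the disc theorem extends $e|_\Delta$ to a compactly supported diffeomorphism of $\Sp^2-\{t\}$. This extension belongs to $G_{T_t}$ and conjugates $g$ and $h$ to their images. We conclude by conjugation invariance of $b_t$.
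\end{proof}

\subsection{Construction of the measures}

A \emph{test for $Y$} is a triple $(t,g,f)$ in $\{z,w\}\times F\times(F\cap A)$. A \emph{test for $Y'$} is a triple in $\{x,y\}\times F\times(F\cap B)$. There are at most $N=2|F|^2$ tests of each kind.

We define by induction random elements $U_m$ of $H$ and $U'_m$ of $H'$, with finitely many values. We denote by $\nu_m$ the law of the product of independent copies of $U_m$ and $U'_m$. Put $U_0=U'_0=Id$. For $m\geq1$, make the following independent choices:
\begin{itemize}
\item a test $(t,g,f)$ for $Y$, a position $i\in\{1,\dots,k\}$ and a bit $\epsilon\in\{0,1\}$, all uniformly;
\item elements $u_1,\dots,u_k$ with law $\nu_{m-1}$.
\end{itemize}
Then set
\begin{equation}\label{rec}
U_m=j_t\Big((gfu_1)\cdots(gfu_{i-1})\,(gf^{\epsilon}u_i)\,(gu_{i+1})\cdots(gu_k)\Big).
\end{equation}
The element $U'_m$ is defined by the same formula, with a test for $Y'$.

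Write $u_i=UU'$, where $U$ and $U'$ are independent copies of $U_{m-1}$ and $U'_{m-1}$, and put
$$L=(gfu_1)\cdots(gfu_{i-1})\,g,\qquad R=U'\,(gu_{i+1})\cdots(gu_k).$$
Formula (\ref{rec}) becomes $U_m=j_t(Lf^\epsilon UR)$. The three random objects $U$, $\epsilon$ and $(t,g,f,i,L,R)$ are independent.

We can therefore unfold the recursion along the distinguished factor $U$. Fix $n\geq 1$. For $1\leq m\leq n$, let $\omega_m=(t_m,g_m,f_m,i_m,L_m,R_m)$ and $\epsilon_m$ have the laws which occur in the definition of $U_m$, all of them being independent. Define
$$Z_0=Id,\qquad Z_m=j_{t_m}\big(L_m\,f_m^{\epsilon_m}\,Z_{m-1}\,R_m\big).$$
By induction, $Z_m$ has the law of $U_m$. With $J_m=j_{t_n}\circ\dots\circ j_{t_m}$, the element $Z_n$ is the product of the letters of the word
$$W(\epsilon)=\Big(J_n(L_n),J_n(f_n)^{\epsilon_n},\ \dots,\ J_1(L_1),J_1(f_1)^{\epsilon_1},\ J_1(R_1),\ \dots,\ J_n(R_n)\Big),$$
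where now $\epsilon=(\epsilon_1,\dots,\epsilon_n)$. All these letters lie in $H$. The three letters with index $m$ are said to have \emph{level} $m$.

\subsection{The effect of one bit}

Fix $t\in\{z,w\}$. For a given value of $\omega=(\omega_1,\dots,\omega_n)$, let
$$a_m^t=\E\big[\varphi_t(W(\epsilon))\ \big|\ \omega,\ \epsilon_m=1\big]-\E\big[\varphi_t(W(\epsilon))\ \big|\ \omega,\ \epsilon_m=0\big].$$
We first show that most of these numbers are small, and then identify their means.

\subsubsection{First step: the levels share a single bound}

\begin{lemma}\label{small}
For every $\omega$, we have $\sum_{m=1}^n|a_m^t|\leq 6D\sqrt n$.
\end{lemma}

\begin{proof}
As $f_m$ lies in $A$, it commutes with $H$. Hence $J_m(f_m)$ commutes with $J_m(H)$. Every letter of level less than $m$ belongs to $J_m(H)$. So, by (W1), we can move the letters $J_m(f_m)^{\epsilon_m}$ to the centre of the word and merge them, without changing $\varphi_t$. After this, $\epsilon$ occurs in a single letter, which is the identity when $\epsilon=0$. By (W2), the function
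$$h(\epsilon)=\varphi_t(W(\epsilon))-\varphi_t(W(0))$$
is bounded by $3D$ on $\{0,1\}^n$.

The functions $2\epsilon_m-1$ are orthonormal for the uniform measure on $\{0,1\}^n$, and $a_m^t$ is twice the scalar product of $h$ with $2\epsilon_m-1$. Bessel's inequality gives $\sum_m(a_m^t)^2\leq36D^2$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Second step: the mean effect is the error term}

For a test $(t,g,f)$, put
$$E_m(t,g,f)=b_t(g,f)+\lambda_t^{\nu_{m-1},k}(gf)-\lambda_t^{\nu_{m-1},k}(g).$$

\begin{lemma}\label{mean}
For every test $(t,g,f)$ for $Y$ and every $1\leq m\leq n$,
$$\Big|\,\E\big[a_m^t\ \big|\ (t_m,g_m,f_m)=(t,g,f)\big]-E_m(t,g,f)\Big|\leq\frac{4D}{k}.$$
\end{lemma}

\begin{proof}
Condition on $(t_m,g_m,f_m)=(t,g,f)$, and also on $\omega_l$ and $\epsilon_l$ for all $l>m$. This fixes the homomorphism $J_m$. It also fixes the products $X$ and $X'$ of the letters of level greater than $m$ which stand on the left and on the right of the word. The letters of level less than $m$ have product $J_m(Z_{m-1})$. So, by (W2), changing $\epsilon_m$ from $0$ to $1$ has the same effect on $\varphi_t$ as inserting $J_m(f)$ between
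\begin{equation}\label{context}
X\,J_m(L_m)\qquad\text{and}\qquad J_m(Z_{m-1}R_m)\,X'.
\end{equation}

Let $u_1,\dots,u_k$ be independent with law $\nu_{m-1}$. For $0\leq i\leq k$, consider the word
$$V_i=(g,f,u_1,\ \dots,\ g,f,u_i,\ g,u_{i+1},\ \dots,\ g,u_k),$$
and put $\Psi(i)=\E\,\varphi_t(X,J_m(V_i),X')$, where $J_m$ is applied letter by letter. The word $V_i$ is obtained from $V_{i-1}$ by inserting one letter $f$. Moreover, $Z_{m-1}$ has the law of $U_{m-1}$ and is independent of $\omega_m$. So, given $i_m=i$, the pair $(L_m,Z_{m-1}R_m)$ has the same law as the pair of products standing before and after this letter $f$. By (W2) and (\ref{context}), the mean effect of $\epsilon_m$ given $i_m=i$ is $\Psi(i)-\Psi(i-1)$. As $i_m$ is uniform, the mean effect of $\epsilon_m$ is
$$\frac1k\big(\Psi(k)-\Psi(0)\big).$$

Since $t_m=t$, Lemma \ref{copy} gives $\varphi_t(J_m(V_i))=\varphi_t(V_i)$. By (W3), it follows that $|\Psi(i)-\E\,\varphi_t(V_i)|\leq2D$. Finally, by (W1) and (\ref{lambda}),
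$$\E\,\varphi_t(V_k)=k\,b_t(g,f)+k\,\lambda_t^{\nu_{m-1},k}(gf),\qquad \E\,\varphi_t(V_0)=k\,\lambda_t^{\nu_{m-1},k}(g).$$
So the mean effect differs from $E_m(t,g,f)$ by at most $4D/k$. It remains to average over the levels greater than $m$.
\end{proof}

\subsection{Choice of the level}

Each test is chosen with probability at least $1/N$. Hence Lemma \ref{mean} gives, for every test $(t,g,f)$ for $Y$,
\begin{equation}\label{final}
|E_m(t,g,f)|\leq N\,\E|a_m^t|+\frac{4D}{k}.
\end{equation}
Unfolding $U'_n$ in the same way defines $a_m^t$ for $t\in\{x,y\}$. Lemma \ref{small} also holds for these two values of $t$, and (\ref{final}) holds for the tests for $Y'$, with the same measures $\nu_{m-1}$. Summing over the four values of $t$, we obtain
$$\sum_{m=1}^n\ \sum_{t\in Q}\E|a_m^t|\leq24D\sqrt n.$$
So there is a level $m$ such that $\E|a_m^t|\leq24D/\sqrt n$ for all $t$ in $Q$. For this level and for every test of either kind,
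$$|E_m(t,g,f)|\leq\frac{24ND}{\sqrt n}+\frac{4D}{k}.$$
The constants $N$ and $D$ depend on neither $k$ nor $n$. Choose $k$ and $n$ so that the right-hand side is at most $\eta$, and take $\nu=\nu_{m-1}$. Proposition \ref{prim} is proved.

\section{Generalization to more punctures}

\subsection{Case of an arbitrary finite set}

Theorem \ref{indep} does not depend on the number of punctures.

\begin{theorem}
For every finite subset $P$ of $\Sp^2$ with at least four points, the sum of the restriction maps
$$\bigoplus_{T\subset P,\ |T|=3}H^2_b(G_T)\longrightarrow H^2_b(G_P)$$
is injective.
\end{theorem}

\begin{proof}
Let $(\beta_T)$ be in the kernel and fix a triple $T_0\subset P$. Choose a smooth closed disc $\Delta$, disjoint from $T_0$, whose interior contains $P-T_0$. Pick $w$ in $P-T_0$ and put $Q=T_0\cup\{w\}$. Take an orientation-preserving diffeomorphism $\Sp^2-\{w\}\to\Sp^2-\Delta$ which is the identity near $T_0$. Conjugation by it defines a homomorphism $j:G_Q\to G_P$, and $\sum_T j^*\beta_T=0$. There are three kinds of terms.
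\begin{itemize}
\item If $T$ has at least two points in $\Delta$, then $j(G_Q)$ lies in a subgroup of $G_T$ which is the compactly supported group of a plane or of an annulus. So $j^*\beta_T=0$ by (F1).
\item If $T$ has exactly one point in $\Delta$, put $T'=(T\cap T_0)\cup\{w\}$. Then $j$ extends to a homomorphism $G_{T'}\to G_T$, so $j^*\beta_T$ is the restriction of a class on $G_{T'}$.
\item The class $j^*\beta_{T_0}$ is the restriction of $\beta_{T_0}$, by the argument of Lemma \ref{copy}.
\end{itemize}
As the triples $T'$ are different from $T_0$, Theorem \ref{indep} gives $\beta_{T_0}=0$.
\end{proof}

\subsection{Case of higher degrees}

By the spectral sequence of the appendix, $H^5_b(G)$ is governed by the relations between classes in $H^3_b(G_T)$ for $|T|=3$, and between classes in $H^2_b(G_Q)$ for $|Q|=4$. Our argument reaches neither. It depends on the homogeneous representative of Lemma \ref{homog}, which is special to degree two. It also uses the fact that, for each triple of $Q$, one of the two discs contains a single point of the triple. This is what allows $G_Q$ to be copied inside the other disc without changing the cocycle.

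\appendix
\section{Appendix: A spectral sequence for germs of discs}

The following lemma is an instance of the method of \cite{MN}.

\begin{lemma}\label{spectral}
Let $|T|=3$ and $|Q|=4$. The space $H^4_b(G)$ is isomorphic to the kernel of the map $d_1:H^2_b(G_T)\to H^2_b(G_Q)$ described in the proof of Theorem \ref{main}.
\end{lemma}

\begin{proof}
A \emph{fat point} is the germ at $0$ of an orientation-preserving $C^r$-embedding of $\R^2$ in $\Sp^2$. Its \emph{centre} is the image of $0$. Let $X_p$ be the set of $(p+1)$-tuples of fat points with distinct centres. The group $G$ acts transitively on $X_p$, by the disc theorem when $r\geq1$ and by the Sch\"onflies theorem when $r=0$. The stabilizer of a tuple is $G_P$, where $P$ is its set of centres.

Consider the complex
$$0\to\R\to\ell^\infty(X_0)\to\ell^\infty(X_1)\to\cdots$$
whose differential is the alternating sum of the face maps. Choose a sequence $(\xi_l)$ of fat points with distinct centres. Given a tuple, all but finitely many $\xi_l$ can be added to it. So the formula
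$$(sc)(\zeta_0,\dots,\zeta_{p-1})=\lim_l\ c(\xi_l,\zeta_0,\dots,\zeta_{p-1}),$$
where the limit is taken along a free ultrafilter, defines a contracting homotopy of norm one.

Now form the double complex $C^{p,q}=\ell^\infty(G^{q+1}\times X_p)^G$. For fixed $q$, we can identify $C^{p,q}$ with $\ell^\infty(G^q\times X_p)$ by setting the first coordinate equal to the identity. The homotopy $s$ then shows that the cohomology in the direction of $p$ is $\ell^\infty(G^{q+1})^G$, concentrated in degree $0$. Hence the total complex computes $H^*_b(G)$. For fixed $p$, the space $C^{p,q}$ is $\ell^\infty(G^{q+1})^{G_P}$, and these spaces compute $H_b^*(G_P)$. We obtain a spectral sequence
$$E_1^{p,q}=H^q_b(G_P)\ \Longrightarrow\ H^{p+q}_b(G),\qquad |P|=p+1,$$
in which $d_1$ is the alternating sum of the restrictions induced by the faces.

In the row $q=0$, the differentials are alternately zero and the identity of $\R$, so $E_2^{p,0}=0$ for $p>0$. The row $q=1$ is zero, as $H^1_b$ vanishes for every group. By (F1), $E_1^{0,q}=E_1^{1,q}=0$ for $q>0$. So the only term of total degree four which can survive is $E_2^{2,2}$, and it is the kernel of $d_1:E_1^{2,2}\to E_1^{3,2}$. The higher differentials which involve it start at $E_2^{0,3}$ or end at $E_2^{4,1}$ or $E_3^{5,0}$, and these three spaces are zero.
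\end{proof}

\end{document}
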